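\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title{First passage of a run-and-tumble particle with arbitrarily distributed tumble duration in the presence of a drift, in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a run-and-tumble particle in dimension $d$, advected by a constant drift, with one or two parallel absorbing walls. Runs last an exponential time. The duration of tumbles follows an arbitrary law, whose mean may be infinite. For one wall and either sign of the drift, we express the law of the first-passage time in Laplace space through a single function, given by an explicit real integral. Exit probabilities, conditional mean first-passage times and Milne lengths follow. The first-passage time has an exponential tail however broad the law of tumbles is, and we calculate the rate. For two walls, the solution is a combination of explicit scale functions if $d=1$, and a geometrically convergent series in any dimension. We check the formulas against the known exit probabilities and mean times for instantaneous and exponential tumbles in dimension one.
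\end{abstract}

\tableofcontents

\section{Introduction and main results}

Bacteria such as \textit{E.\ coli} alternate straight runs with tumbles, during which they stop swimming and reorient \cite{berg}. Most exact first-passage results for such a run-and-tumble particle (RTP) assume that tumbles take no time. Under this assumption, the one-dimensional problem with a drift is solved on a half-line \cite{lopez,dms} and on a segment \cite{gueneau,marchione}. For a general law of velocities, which covers higher dimensions, De Bruyne, Majumdar and Schehr \cite{dms} wrote the double Laplace transform of the survival probability on a half-line in terms of a contour integral. Mean first-passage times of biased particles in higher dimension have recently been obtained at leading order in the Knudsen number, where the kinetic layer at the wall is neglected \cite{dorsogna}.

Tumbles of positive duration were included in \cite{mori}, in any dimension, for a particle without drift that starts on the wall. Grange and Yuan \cite{gy} combined a drift with exponential tumbles in dimension one. They calculated the exit probabilities and the conditional mean first-passage times by diagonalizing a $3\times3$ matrix. This method needs a finite number of internal states. It therefore applies neither to a general law of tumbles nor to a continuum of directions.

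In this paper we lift both restrictions, and we calculate the whole law of the first-passage time. The particle moves in $\mathbb{R}^d$, and its coordinate normal to the walls obeys
\begin{equation}\label{model}
\frac{dx(t)}{dt}=\mu+\sigma(t),\qquad 0<\nu:=|\mu|<1 .
\end{equation}
The swimming speed and the mean duration of runs are set to $1$. Runs and tumbles alternate as follows:
\begin{itemize}
\item A run lasts an exponential time of mean $1$, in a uniformly drawn direction. The normal component $\sigma$ of this direction has a symmetric law $W$. It equals $\pm1$ if $d=1$, and has a density $w_d(\sigma)\propto(1-\sigma^2)^{(d-3)/2}$ on $]-1,1[$ if $d\ge2$.
\item During a tumble, $\sigma=0$. The duration $\tau\in[0,\infty[$ of a tumble has an arbitrary law, and we write
\begin{equation}
\psi(q)=\langle e^{-q\tau}\rangle,\qquad \Psi(q)=\frac{1-\psi(q)}{q},\qquad m=\langle\tau\rangle\in[0,\infty].
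\end{equation}
\item All durations and directions are independent.
\end{itemize}
The particle starts at distance $y=x(0)-a$ from a wall at $a$. Its initial state $j$ is either the beginning of a tumble ($j=\circ$), the beginning of a run of random direction ($j=*$), or a run with given $\sigma$. With $T=\inf\{t:x(t)<a\}$, the quantities of interest are
\begin{equation}
F_j(y,s)=\langle e^{-sT};T<\infty\rangle,\qquad \cE_j(y)=F_j(y,0),\qquad \cT_j(y)=-\partial_s\ln F_j(y,s)|_{s=0}.
\end{equation}
The last two are the exit probability and the conditional mean first-passage time.

The model of \cite{gy} is the case $d=1$, $\psi(q)=\varphi/(\varphi+q)$. For $\mu>0$, it was found there that $\cE_-(y)=e^{-\kappa y}$ and $\cT_-(y)=\Xi y$, with
\begin{equation}\label{known}
\kappa=\frac{\Delta-\varphi(1-\nu^2)+2\nu^2}{2\nu(1-\nu^2)},\qquad
\Xi=\frac{\varphi(1-\nu^2)+2\nu^2+\nu^2\Delta}{\nu(1-\nu^2)\Delta},
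\end{equation}
where $\Delta=\sqrt{\varphi^2(1-\nu^2)^2+4\nu^2}$. For $\mu<0$, the mean time was found to be $y/\nu$ plus a constant and one decaying exponential.

To state our results, we define the rate
\begin{equation}\label{theta}
\theta=\sup\left\{\nu z-q\;:\;q>0,\ 0<z<1+q,\ \psi(q)\int\frac{W(d\sigma)}{1+q+\sigma z}<1\right\},
\end{equation}
which lies in $]0,\nu]$. For $s>-\theta$, we set
\begin{equation}\label{kernel}
k(z)=\psi(s+\nu z)\,G(z),\qquad G(z)=\int\frac{W(d\sigma)}{1+s+(\nu+\sigma)z},\qquad \beta=\frac{1+s}{1-\nu}.
\end{equation}
Let $\kappa=\kappa(s)$ be the supremum of the $z<\beta$ such that $s+\nu z>0$ and $k(z)<1$. For $u>\beta$, let $\eta(u)=-\pi^{-1}\arg[1-k(u+i0)]$. All the results are expressed through the function
\begin{equation}\label{H}
H(p)=\frac{p+\beta}{p+\kappa}\exp\left(\int_\beta^\infty\frac{\eta(u)\,du}{u+p}\right)=1+\int\frac{\rho(du)}{u+p}.
\end{equation}
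The second equality defines a positive measure $\rho$ on $[\kappa,\infty[$. Explicit forms of $\kappa$, $\eta$ and $\rho$ are given in Section \ref{sec:explicit}. The following statements hold for every law of tumbles.

\medskip\noindent
{\bf 1. Law of the first-passage time on a half-line.} Let $s>-\theta$ and $d\geq1$. If $\mu<0$, then for non-real $p$ with ${\rm Re}\,p>\kappa$,
\begin{equation}\label{resNeg}
\begin{split}
\int_0^\infty e^{-py}F_*(y,s)\,dy=\frac{1}{[1-k(p)]H(-p)}\Bigg[&\int_{\sigma>-\nu}W(d\sigma)\,H\!\left(\frac{1+s}{\nu+\sigma}\right)\frac{\nu+\sigma+\nu\Psi(s+\nu p)}{1+s+(\nu+\sigma)p}\\
&+\nu\int\frac{\rho(du)}{\psi(s+\nu u)}\,\frac{\Psi(s+\nu p)-\Psi(s+\nu u)}{u-p}\Bigg].
\end{split}
\end{equation}
If $\mu>0$, the dependence on the position is explicit:
\begin{equation}\label{resPos}
F_\circ(y,s)=\frac{1+s}{H(0)}\int\frac{\rho(du)}{u}\,e^{-uy},\qquad
F_*(y,s)=\frac{1+s}{H(0)}\int\frac{\rho(du)}{u\,\psi(s+\nu u)}\,e^{-uy}.
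\end{equation}
The other initial states follow by quadrature, see Eq.\ \eqref{reduction}.

\medskip\noindent
{\bf 2. Long-time decay.} Start from $j=*$ if $\mu<0$, and from $j=\circ$ if $\mu>0$. In both cases,
\begin{equation}\label{resTail}
\limsup_{t\to\infty}\frac1t\ln\PP(t<T<\infty)=-\theta .
\end{equation}
All conditional moments of $T$ are therefore finite, even if $m=\infty$.

\medskip\noindent
{\bf 3. Conditional mean first-passage times.} If $\mu<0$, then $\cT_*(y)=[y+\ell(y)]/\nu$, where $|\ell(y)|\le1$ and, with $H$ evaluated at $s=0$,
\begin{equation}\label{resMilne}
\ell_\infty:=\lim_{y\to\infty}\ell(y)=\frac{1}{\nu(1+m)H(0)}\int_{\sigma>-\nu}W(d\sigma)\,\sigma(\nu+\sigma)\,H\!\left(\frac1{\nu+\sigma}\right).
\end{equation}
If $\mu>0$ and $d\le3$, then for some $\delta>0$,
\begin{equation}\label{resMean}
\begin{split}
\cT_\circ(y)&=\Xi y-\frac{C'(0)}{C(0)}+O(e^{-\delta y}),\qquad \Xi=\kappa'(0),\\
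C(s)&=[1+s-(1-\nu)\kappa]\exp\left(\int_\beta^\infty\frac{\kappa\,\eta(u)\,du}{u(u-\kappa)}\right).
\end{split}
\end{equation}
If $\mu>0$ and $d=1$, the remainder vanishes, and every conditional cumulant of $T$ is an affine function of $y$.

\medskip\noindent
{\bf 4. Two walls.} On a segment $[a,b]$, the transforms of the exit times are given by Eqs (\ref{scale},\ref{resSegment}) if $d=1$, and by the series \eqref{series} for any $d$.

\medskip
Our tools have earlier sources. The mapping of an RTP to a random walk was used in \cite{mori,dms}, and for $\tau=0$ our first result is an evaluation of the transform considered in \cite{dms}. The function $H$ is modeled on the $H$- and $X$-functions of transport theory \cite{chandra,case}. The analytic argument of Section \ref{sec:H} is adapted from Rogers \cite{rogers} (see also \cite{kwasnicki}), who treated jumps that are mixtures of exponentials in both directions. Here tumbles destroy this property in one direction, as in the rational case studied in \cite{lewis}. For $d=1$ and phase-type tumbles, the model is a fluid model with finitely many states, to which the matrix methods of \cite{asmussen,ivanovs} apply. To our knowledge, the above solution for a general law of tumbles is new, and so is any solution with a drift and non-instantaneous tumbles for $d\geq2$.

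Section \ref{sec:notation} introduces the embedded random walk, and Section \ref{sec:factor} factorizes its kernel. The half-line is solved in Sections \ref{sec:law} and \ref{sec:mean}, and the segment in Section \ref{sec:segment}. Milne lengths are collected in Section \ref{sec:Milne}. Three technical steps are carried out in the Appendices.

\section{Notations and preliminaries}\label{sec:notation}

Let $Z(t)={\rm sgn}(\mu)\,[x(t)-x(0)]$ be the displacement along the drift. From now on $\sigma$ is measured along the drift too, which leaves its law unchanged. The velocity of $Z$ is $\nu$ during tumbles and $c=\nu+\sigma$ during runs. The particle exits when $Z>y$ if $\mu<0$, and when $Z<-y$ if $\mu>0$. We write $\beta_\sigma=(1+s)/|c|$, and a hat denotes a Laplace transform in space.

Conditioning on the end of the first phase relates the initial states:
\begin{equation}\label{reduction}
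\begin{split}
F_\sigma(y,s)&=e^{-(1+s)t_\sigma}+\int_0^{t_\sigma}e^{-(1+s)t}F_\circ\big(y+{\rm sgn}(\mu)\,ct,s\big)\,dt,\\
F_\circ(y,s)&=\langle e^{-s\tau}F_*(y-\nu\tau,s);\nu\tau\le y\rangle+e^{-sy/\nu}\,\PP(\nu\tau>y)\qquad(\mu<0).
\end{split}
\end{equation}
Here $t_\sigma=y/|c|$ if the run points towards the wall, and $t_\sigma=\infty$ otherwise.

We give to each piece of trajectory the weight $e^{-s\times{\rm duration}}$. The weighted law of the displacement is $\Theta(dw)=\langle e^{-s\tau};\nu\tau\in dw\rangle$ for a tumble. For a run it has the density
\begin{equation}\label{R}
R(w)=\int_{cw>0}W(d\sigma)\,\frac{e^{-\beta_\sigma|w|}}{|c|}.
\end{equation}
A \emph{cycle} consists of one run and one tumble, in either order. Its weighted displacement is $K=R*\Theta$, and $\int e^{-zw}K(dw)=k(z)$. The values $S_0=0,S_1,S_2,\dots$ of $Z$ at the ends of cycles form a random walk.

Two geometric facts allow us to work with this walk. In a cycle that \emph{ends} with a tumble, the maximum of $Z$ is reached at one of the end points. In a cycle that \emph{starts} with a tumble, the same is true of the minimum.

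The pair $q=\nu z/2$ is admissible in Eq.\ \eqref{theta} for small $z$, so $\theta>0$. Moreover $\nu z-q<\nu(1+q)-q$, so $\theta\le\nu$. Increasing $q$ preserves admissibility. Hence, for each $s>-\theta$, there is a number $z_0$ such that
\begin{equation}\label{z0}
0<z_0<\beta,\qquad s+\nu z_0>0,\qquad k(z_0)<1 .
\end{equation}
If $s\geq0$, any $z_0$ in $]0,\kappa[$ will do, because $k$ is convex and $k(0)\le1$.

\section{Factorization of the kernel}\label{sec:factor}

\subsection{Ladder measures}

Let $\chi_+(dw)$ be the total weight of the paths of the walk that first enter $]0,\infty[$ at their last step, at $w$. Let $\chi_-(dl)$ be the weight of those that first enter $]-\infty,0[$ at their last step, at $-l$. We set
\begin{equation}
U_\pm=\sum_{n\ge0}\chi_\pm^{*n},\qquad H_\pm(p)=\hat U_\pm(p)=\frac1{1-\hat\chi_\pm(p)} .
\end{equation}
The measure $e^{-z_0w}K(dw)$ has a density and mass less than $1$. The Wiener--Hopf factorization and the duality lemma \cite[Secs XII.2, XII.3, XVIII.3]{feller} apply to it, and give the following.
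\begin{itemize}
\item[(i)] We have $\hat\chi_+(z_0)<1$, $\hat\chi_-(-z_0)<1$, and
\begin{equation}\label{WH}
[1-k(z)]\,H_-(-z)=1-\hat\chi_+(z)=1/H_+(z)\qquad({\rm Re}\,z=z_0).
\end{equation}
\item[(ii)] $U_+(dw)$ is the weight of the paths that end at their maximum $w$. It is also the weight of the paths that stay in $[0,\infty[$ and end at $w$. The mirror statements hold for $U_-$.
\end{itemize}

\subsection{Calculation of the factor $H_-$}\label{sec:H}

We now show that $H_-$ is the function $H$ of Eq.\ \eqref{H}. A path counted by $\chi_-$ stays in $[0,\infty[$ until its last step. By (ii) and Eq.\ \eqref{R}, $\chi_-$ therefore has the density
\begin{equation}
\int U_+(dw)\int\Theta(dw')\,R(-l-w-w')=\int_{c<0}\alpha(d\sigma)\,e^{-\beta_\sigma l},
\end{equation}
where $\alpha(d\sigma)=|c|^{-1}\psi(s+\nu\beta_\sigma)H_+(\beta_\sigma)W(d\sigma)$ is a positive measure. Note that $\beta_\sigma\ge\beta>z_0$ when $c<0$. Whatever the law of tumbles, this density is a mixture of exponentials, and
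\begin{equation}
H_-(-z)=\left[1-\int\frac{\alpha(d\sigma)}{\beta_\sigma-z}\right]^{-1}.
\end{equation}
The right-hand side is analytic off $]z_0,\infty[$ and maps the upper half-plane into itself. It is at least $1$ on $]-\infty,z_0]$, and it tends to $1$ at $-\infty$.

A function that is nonnegative on $]0,\infty[$, analytic off $]-\infty,0]$, and satisfies ${\rm Im}\,p\;{\rm Im}\,f(p)\le0$ is a Stieltjes function \cite[Cor.\ 7.4]{ssv}. We apply this to $H_-(p-z_0)-1$ and to $\ln H_-(p-z_0)$. Both are bounded at $0$ and vanish at infinity, and the second has a bounded imaginary part. We obtain
\begin{equation}\label{Hminus}
H_-(p)=1+\int_{]z_0,\infty[}\frac{\rho(du)}{u+p}=\exp\left(\frac1\pi\int_{z_0}^\infty\frac{\arg H_-(-(u+i0))}{u+p}\,du\right),
\end{equation}
where $\rho$ is positive and the argument lies in $[0,\pi]$.

Eq.\ \eqref{WH} extends analytically to all non-real $z$ with ${\rm Re}\,z>z_0$. Its right-hand side is analytic in ${\rm Re}\,z>z_0$ and \emph{positive} on the real axis. The unknown factor $H_+$ thus drops out of the argument:
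\begin{equation}
\arg H_-(-(u+i0))=-\arg[1-k(u+i0)] .
\end{equation}
By convexity, $k<1$ on $]z_0,\kappa[$ and $k>1$ on $]\kappa,\beta[$. The argument equals $0$ on the first interval, $\pi$ on the second, and $\pi\eta(u)$ beyond $\beta$. Substitution into Eq.\ \eqref{Hminus} gives $H_-=H$. In particular,
\begin{equation}\label{Uminus}
U_-(dl)=\delta_0(dl)+\left(\int\rho(du)\,e^{-ul}\right)dl .
\end{equation}

We also need the position reached when a path counted by $U_-$ is followed by one run. Its density is $M(w)=\int U_-(dl)\,R(w+l)$, and for $w>0$,
\begin{equation}\label{M}
M(w)=\int_{c>0}W(d\sigma)\,\frac{H(\beta_\sigma)}{c}\,e^{-\beta_\sigma w},\qquad
M(-w)=\int\frac{\rho(du)}{\psi(s+\nu u)}\,e^{-uw}.
\end{equation}
The first formula follows from Eq.\ \eqref{R}. The second is proved in Appendix \ref{appM}.

\subsection{Explicit expressions}\label{sec:explicit}

For $d\le3$, $k(z)$ diverges as $z\uparrow\beta$. Hence $\kappa<\beta$, and $\kappa$ is the largest root of $k=1$ below $\beta$. With $q=s+\nu\kappa$, this equation reads
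\begin{equation}\label{dispersion}
\begin{aligned}
\kappa^2&=(1+q)[1+q-\psi(q)] &&(d=1),\\
\kappa^2&=(1+q)^2-\psi(q)^2 &&(d=2),\\
1+q&=\kappa\coth[\kappa/\psi(q)] &&(d=3).
\end{aligned}
\end{equation}
For $d\ge4$ we have $\int W(d\sigma)/(1+\sigma)=(d-2)/(d-3)$, so $\kappa<\beta$ if and only if $(d-2)\psi(s+\nu\beta)>(d-3)\beta$.

If $d=1$, then $k(u)<0$ for $u>\beta$, so $\eta=0$. If $d\ge2$, put $t=\nu+(1+s)/u$. The Plemelj formula gives $uG(u+i0)=g_d(t)+i\pi w_d(t)$, with $g_d(t)={\rm P.V.}\int w_d(\sigma)\,d\sigma/(t+\sigma)$. Therefore
\begin{equation}
\eta(u)=\frac1\pi\,{\rm arccot}\,\frac{u/\psi(s+\nu u)-g_d(t)}{\pi w_d(t)}\in\,]0,1[ .
\end{equation}
In the physical dimensions, $g_2=0$, $\pi w_2(t)=(1-t^2)^{-1/2}$, $g_3(t)={\rm artanh}\,t$ and $w_3=1/2$.

Suppose $\kappa<\beta$. By Eq.\ \eqref{WH}, $H(-z)$ stays bounded as $z\uparrow\beta$ and has continuous boundary values on $]\beta,\infty[$. Stieltjes inversion then shows that $\rho$ consists of one atom and a density:
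\begin{equation}\label{rho}
\begin{split}
\rho(\{\kappa\})&=(\beta-\kappa)\exp\left(\int_\beta^\infty\frac{\eta(u)\,du}{u-\kappa}\right),\\
\frac{\rho(du)}{du}&=\frac{\sin\pi\eta(u)}{\pi}\,\frac{u-\beta}{u-\kappa}\,\exp\left({\rm P.V.}\int_\beta^\infty\frac{\eta(u')\,du'}{u'-u}\right)\qquad(u>\beta).
\end{split}
\end{equation}

\section{Law of the first-passage time on a half-line}\label{sec:law}

\subsection{Negative drift}\label{sec:lawneg}

We start from $j=*$, so that cycles end with a tumble. The level $y$ is then crossed in the first cycle for which $S_n>y$. Consider the cycles completed before this one, and cut the corresponding path at its maximum $w\le y$. By (ii), the first piece has weight $U_+(dw)$, and the second is counted by $U_-$. Hence
\begin{equation}\label{decomp}
F_*(y,s)=\int_{[0,y]}U_+(dw)\,\big[I_{\rm run}(y-w)+I_{\rm tum}(y-w)\big],
\end{equation}
where the two terms correspond to an exit during a run and during a tumble.

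A run with $c>0$ covers a distance $l$ with weight $e^{-\beta_\sigma l}$. A tumble covers it with weight $B(l)=e^{-sl/\nu}\PP(\nu\tau>l)$. Integrating over the second piece, we get
\begin{equation}\label{I}
I_{\rm run}(l)=\int_{c>0}W(d\sigma)\,H(\beta_\sigma)\,e^{-\beta_\sigma l},\qquad
I_{\rm tum}(l)=\int_{-\infty}^{l}M(w)\,B(l-w)\,dw .
\end{equation}
We have $\hat B(p)=\nu\Psi(s+\nu p)$ and
\begin{equation}
\int_0^\infty\!\!\int_0^\infty e^{-pl-uw}B(l+w)\,dl\,dw=\frac{\hat B(p)-\hat B(u)}{u-p}.
\end{equation}
Inserting Eq.\ \eqref{M} therefore yields
\begin{equation}
\hat I_{\rm run}(p)+\hat I_{\rm tum}(p)=\int_{c>0}W(d\sigma)H(\beta_\sigma)\frac{c+\hat B(p)}{1+s+cp}+\int\frac{\rho(du)}{\psi(s+\nu u)}\frac{\hat B(p)-\hat B(u)}{u-p}.
\end{equation}
Multiplication by $H_+(p)$, taken from Eq.\ \eqref{WH}, proves Eq.\ \eqref{resNeg}. All the integrands in Eqs (\ref{decomp},\ref{I}) are positive. The transforms converge for ${\rm Re}\,p\ge z_0$, because $H_+(z_0)$, $\hat B(z_0)$, $H(0)$ and $\int e^{-z_0w}M(w)\,dw=H(-z_0)G(z_0)$ are finite.

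\subsection{Positive drift}

We start from $j=\circ$, so that cycles end with a run. The exit takes place during the run of the first cycle for which $S_n<-y$. The rest of this run is an independent exponential time. The weight $J(y)$ of the trajectories, followed up to the end of this cycle, is thus $F_\circ(y,s)/(1+s)$.

A path that ends at its minimum, below $-y$, splits at its first passage below $-y$ into a path counted by $J(y)$ and an arbitrary path counted by $U_-$. Hence $U_-(]y,\infty[)=J(y)H(0)$, that is,
\begin{equation}\label{FU}
F_\circ(y,s)=\frac{1+s}{H(0)}\,U_-(]y,\infty[).
\end{equation}
With Eq.\ \eqref{Uminus}, this is the first formula of Eq.\ \eqref{resPos}.

For $y<0$ the right-hand side of Eq.\ \eqref{FU} equals $1+s$. This is exactly the factor that removes the end of an initial run which has already crossed the wall. Averaging over the initial run therefore gives $F_*(y,s)=(1+s)H(0)^{-1}\int_y^\infty M(-w)\,dw$. The second formula of Eq.\ \eqref{resPos} follows from Eq.\ \eqref{M}.

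If $\kappa<\beta$, we may isolate the atom of $\rho$. Since $\int\rho(du)/u<H(0)$,
\begin{equation}\label{atom}
0\le F_\circ(y,s)-C(s)\,e^{-\kappa y}\le(1+s)\,e^{-\beta y},
\end{equation}
with $C(s)$ as in Eq.\ \eqref{resMean}. For $d\ge2$ the difference is strictly positive: the continuous part of $\rho$ describes a boundary layer. For $d=1$ it vanishes, and Eq.\ \eqref{reduction} gives
\begin{equation}\label{oneD}
F_-=e^{-\kappa y},\qquad F_\circ=[1+s-(1-\nu)\kappa]\,e^{-\kappa y},\qquad F_+=\frac{1+s-(1-\nu)\kappa}{1+s+(1+\nu)\kappa}\,e^{-\kappa y}.
\end{equation}

\subsection{Long-time decay}

Let $-\theta<s<0$. If $\mu>0$, $F_\circ(y,s)$ is finite by Eq.\ \eqref{FU}. If $\mu<0$, $F_*(y,s)$ increases with $y$ and has a finite transform at $z_0$, so it is finite as well. Appendix \ref{appTail} shows that both are infinite for $s<-\theta$. Thus $-\theta$ is the abscissa of convergence of the Laplace transform of $T$, which is the statement of Eq.\ \eqref{resTail}.

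In dimensions one and two, Eq.\ \eqref{theta} reduces to
\begin{equation}
\theta=\sup_{q>0}\,[\nu z(q)-q],\qquad
z(q)^2=\begin{cases}(1+q)[1+q-\psi(q)]&(d=1),\\ (1+q)^2-\psi(q)^2&(d=2).\end{cases}
\end{equation}
Only positive arguments of $\psi$ occur, which is why the tail of $\tau$ cannot spoil the exponential decay. Since $\psi\le1$, the rate $\theta$ is in fact never smaller than its value for instantaneous tumbles.

\section{Conditional mean first-passage time}\label{sec:mean}

\subsection{Negative drift}

Let $s=0$, and let $N$ be the index of the cycle in which the exit occurs. It is a stopping time of finite mean, because the steps of the walk have a positive mean. Let $\sigma_i$ and $t_i$ be the internal velocity and the duration of the $i$-th run. Then
\begin{equation}
y-\nu T=\sum_{i\le N}\sigma_it_i-\sigma(T)\,t',
\end{equation}
where $t'$ is the remaining duration of the run at time $T$, and $\sigma(T)=0$ for an exit during a tumble. The sum has mean zero by Wald's identity, and $t'$ is an independent exponential time of mean $1$. Hence
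\begin{equation}\label{wald}
\cT_*(y)=\frac{y+\ell(y)}{\nu},\qquad \ell(y)=\langle\sigma(T)\rangle .
\end{equation}
We insert a factor $\sigma$ in the term $I_{\rm run}$ of Eq.\ \eqref{decomp}, and obtain
\begin{equation}\label{ell}
\begin{split}
\ell(y)&=\int_{[0,y]}U_+(dw)\int_{c>0}W(d\sigma)\,\sigma H(1/c)\,e^{-(y-w)/c},\\
\hat\ell(p)&=\frac1{[1-k(p)]H(-p)}\int_{c>0}W(d\sigma)\,\frac{\sigma c\,H(1/c)}{1+cp}\qquad(0<p<\kappa).
\end{split}
\end{equation}
By Eq.\ \eqref{WH}, $\chi_+$ is a probability law of mean $\lim_{p\downarrow0}[1-k(p)]H(-p)/p=\nu(1+m)H(0)$, and it has a density. The inner integral in the first line is a difference of two decreasing integrable functions of $y-w$. The key renewal theorem \cite[Sec.\ XI.1]{feller} states that $\ell(y)$ tends to the integral of this function divided by the mean of $\chi_+$. This proves Eq.\ \eqref{resMilne}, with $\ell_\infty=0$ if $m=\infty$.

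In dimension one, we introduce
\begin{equation}\label{D}
D(p)=p^2-(1+q)[1+q-\psi(q)],\qquad q=s+\nu p,
\end{equation}
so that $1-k(p)=D(p)/[p^2-(1+q)^2]$. As $H(p)=(p+\beta)/(p+\kappa)$, the above results become
\begin{equation}\label{ell1}
\hat\ell(p)=\frac{(1+\nu)(p-\kappa)}{[1+(1+\nu)\kappa]\,D(p)},\qquad
\ell_\infty=\frac{(1+\nu)\kappa}{\nu(1+m)[1+(1+\nu)\kappa]} .
\end{equation}

\subsection{Positive drift}

Eq.\ \eqref{resMean} is the logarithmic derivative of Eq.\ \eqref{atom} at $s=0$. The differentiation of the remainder is justified in Appendix \ref{appMean}, in any dimension in which $\kappa<\beta$ at $s=0$.

For $d=1$ or $2$, Eq.\ \eqref{dispersion} reads $\kappa=z(s+\nu\kappa)$. Differentiating twice, we find
\begin{equation}
\Xi=\frac{z'(q)}{1-\nu z'(q)},\qquad \kappa''(0)=\frac{z''(q)}{[1-\nu z'(q)]^3},\qquad q=\nu\kappa(0).
\end{equation}
For $d=1$, the logarithms of the three functions in Eq.\ \eqref{oneD} are affine in $y$. So are all the conditional cumulants, and the $n$-th one has slope $(-1)^{n+1}\kappa^{(n)}(0)$. In particular, the conditional variance from the state $-$ equals $-\kappa''(0)y$; its calculation was proposed as an extension in \cite{gy}. The means are
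\begin{equation}\label{means1}
\cT_-(y)=\Xi y,\qquad \cT_\circ(y)=\Xi y+\frac{(1-\nu)\Xi-1}{1-(1-\nu)\kappa},\qquad
\cT_+(y)=\cT_\circ(y)+\frac{1+(1+\nu)\Xi}{1+(1+\nu)\kappa}.
\end{equation}

\subsection{Consistency checks}\label{sec:checks}

Take $d=1$ and $\psi(q)=\varphi/(\varphi+q)$. The function $\Pi=(\varphi+q)D(p)$ is a cubic polynomial in $p$, and at $s=0$,
\begin{equation}
\Pi=p\left\{\nu(1-\nu^2)p^2+[\varphi(1-\nu^2)-2\nu^2]\,p-\nu(1+\varphi)\right\}.
\end{equation}
Its roots are $0$, the number $\kappa$ of Eq.\ \eqref{known}, and a negative number $-\lambda$. They are the three eigenvalues found in \cite{gy} for $\mu=-\nu$. At $p=\kappa$ we have $\partial_p\Pi=\kappa\Delta$ and $\partial_p\Pi=2\kappa(\varphi+\nu\kappa)+\nu\,\partial_s\Pi$. Hence $\Xi=-\partial_s\Pi/\partial_p\Pi=(2\varphi+2\nu\kappa-\Delta)/(\nu\Delta)$, which is the slope in Eq.\ \eqref{known}. For a negative drift, Eq.\ \eqref{ell1} is inverted as
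\begin{equation}
\ell(y)=\frac{\varphi/\lambda+(\nu-\varphi/\lambda)\,e^{-\lambda y}}{\nu(1-\nu)[1+(1+\nu)\kappa]},
\end{equation}
which exhibits the single exponential correction of \cite{gy}.

The constants are easily compared at $\nu=1/2$, $\varphi=1$, where $\kappa=4/3$ and $\Xi=10/3$. Our formulas and those of \cite{gy} both give $\cE_\circ(0)=1/3$, $\cE_+(0)=1/9$, $\cT_\circ(0)=2$ and $\cT_+(0)=4$ for $\mu>0$. For $\mu<0$, both give the constant term $\ell_\infty/\nu=4/3$.

\section{Solution on a segment}\label{sec:segment}

We now add a second wall at $b=a+L$, and take $s\ge0$.

\subsection{Dimension one}

Let $\zeta\in[0,L]$ be the distance to the downstream end. We denote by $\uparrow$ and $\downarrow$ the runs against and along the drift. Let $f_j(\zeta)$ be the transform of the exit time through a given end, with $\epsilon=1$ for the downstream end and $\epsilon=0$ for the upstream end. Conditioning on the first switch gives
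\begin{equation}\label{volterra}
\begin{split}
(1-\nu)f_\uparrow'&=(1+s)f_\uparrow-f_\circ,\qquad -(1+\nu)f_\downarrow'=(1+s)f_\downarrow-f_\circ,\\
f_\circ(\zeta)&=\tfrac12\left\langle e^{-s\tau}(f_\uparrow+f_\downarrow)(\zeta-\nu\tau);\nu\tau\le\zeta\right\rangle+\epsilon B(\zeta),
\end{split}
\end{equation}
with $f_\downarrow(0)=\epsilon$ and $f_\uparrow(L)=1-\epsilon$.

Tumbles only decrease $\zeta$, so this is a linear Volterra system. Given $\epsilon$ and $f_\uparrow(0)$, Picard iteration provides a unique solution on $[0,\infty[$, of at most exponential growth. With $q=s+\nu p$, its transform satisfies
\begin{equation}
\begin{split}
(1+q-p)\hat f_\uparrow&=\hat f_\circ-(1-\nu)f_\uparrow(0),\qquad (1+q+p)\hat f_\downarrow=\hat f_\circ+(1+\nu)\epsilon,\\
\hat f_\circ&=\tfrac12\psi(q)(\hat f_\uparrow+\hat f_\downarrow)+\epsilon\nu\Psi(q).
\end{split}
\end{equation}
Let $\Phi$ be the solution with $\epsilon=0$ and $f_\uparrow(0)=1/(1-\nu)$, and $\Gamma$ the solution with $\epsilon=1$ and $f_\uparrow(0)=1$. They play the role of the scale functions of \cite{ivanovs}. Solving the linear system, with $\psi$ and $\Psi$ evaluated at $q$ and $D$ given by Eq.\ \eqref{D}, we find
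\begin{equation}\label{scale}
\begin{gathered}
\hat\Phi_\uparrow=\frac{1+q+p-\psi/2}{D},\qquad \hat\Phi_\downarrow=\frac{\psi}{2D},\qquad \hat\Phi_\circ=\frac{\psi\,(1+q+p)}{2D},\\
\hat\Gamma_{\uparrow,\downarrow}=\frac1p+\frac{s(1+\Psi)(1+q\pm p)}{pD},\qquad
\hat\Gamma_\circ=\frac{1+s}p+\frac{s(1+\Psi)[(1+q)^2-p^2]}{pD}.
\end{gathered}
\end{equation}
By uniqueness, $f-\epsilon\Gamma$ is a multiple of $\Phi$. The case $\epsilon=0$ shows that $\Phi_\uparrow(L)\ne0$, and the condition at $L$ fixes the multiple. For a particle starting at $x$, the exit through $a$ is therefore described by
\begin{equation}\label{resSegment}
\langle e^{-sT};\text{exit through }a\rangle_j=
\begin{cases}
\Gamma_j(x-a)-\dfrac{\Gamma_\uparrow(L)}{\Phi_\uparrow(L)}\,\Phi_j(x-a)&(\mu<0),\\[3mm]
\dfrac{\Phi_j(b-x)}{\Phi_\uparrow(L)}&(\mu>0).
\end{cases}
\end{equation}
At $s=0$ we have $\Gamma_j=1$, and Eq.\ \eqref{resSegment} gives the exit probabilities.

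\subsection{Any dimension}

We use the alternating series that Kadankov and Kadankova \cite{kadankov} introduced for processes with independent increments. By reflection we may take $\mu>0$ and calculate the exit through both walls. We write $F^{\rm up}$ for the half-line solution \eqref{resPos} and $F^{\rm dn}$ for the solution \eqref{resNeg}, and take $j\in\{\circ,*\}$.

Let $P_j(y,dl)$ be the weighted law of the overshoot beyond $a$, from a distance $y$, at the end of the run that crosses $a$. Let $Q_j(y,dl)$ be the same for $b$, at the end of the first tumble that finishes beyond $b$. In both cases the particle moves away from the segment between the crossing and this instant. Cutting at the last ladder point before the crossing gives $P_\circ(y,dl)=\int_{[0,y]}U_-(dw)\chi_-(y-w+l)\,dl$, and similarly for $Q_*$ with $U_+$ and $\chi_+$. Hence
\begin{equation}
\begin{split}
\iint e^{-py-p'l}P_\circ(y,dl)\,dy&=\frac{1-H(p)/H(p')}{p-p'},\qquad P_*(y,\cdot)=\int R(w)\,P_\circ(y+w,\cdot)\,dw,\\
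\iint e^{-py-p'l}Q_*(y,dl)\,dy&=\frac{1-H_+(p)/H_+(p')}{p-p'},\qquad Q_\circ(y,\cdot)=\int\Theta(dw)\,Q_*(y-w,\cdot).
\end{split}
\end{equation}
The double integrals run over $y,l\ge0$, and we set $P_\circ(y,\cdot)=Q_*(y,\cdot)=\delta_{-y}$ for $y<0$. Define operators on bounded functions by
\begin{equation}
\mathcal Pf(l)=\int P_*(L+l,dl')f(l'),\qquad \mathcal Qf(l)=\int Q_\circ(L+l,dl')f(l').
\end{equation}
They satisfy $\|\mathcal Q\|\le1$ and $\|\mathcal P\|\le F_*^{\rm up}(L,0)<1$.

Let the particle move freely on the whole line. Let $T_a$ and $T_b$ be the first passages at $a$ and $b$, let $T_{ba}$ be the first passage at $a$ after $T_b$, let $T_{aba}$ be the first passage at $a$ after visits to $a$ and then $b$, and so on. Then
\begin{equation}
e^{-sT_a}\mathbf 1(T_a<T_b)=e^{-sT_a}-e^{-sT_{ba}}+e^{-sT_{aba}}-e^{-sT_{baba}}+\cdots,
\end{equation}
where infinite times contribute zero. Indeed, the terms cancel in pairs, starting from the second if $T_a<T_b$ and from the first otherwise. The process renews at the instants used to define $P$ and $Q$. Taking averages, with $f(l)=F^{\rm up}_*(L+l,s)$ and $g(l)=F^{\rm dn}_\circ(L+l,s)$, we obtain
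\begin{equation}\label{series}
\begin{split}
\langle e^{-sT_a};T_a<T_b\rangle_j&=F_j^{\rm up}(y,s)+\big[P_j(y)\mathcal Q-Q_j(L-y)\big]\sum_{n\ge0}(\mathcal{PQ})^nf,\\
\langle e^{-sT_b};T_b<T_a\rangle_j&=F_j^{\rm dn}(L-y,s)+\big[Q_j(L-y)\mathcal P-P_j(y)\big]\sum_{n\ge0}(\mathcal{QP})^ng .
\end{split}
\end{equation}
Here the measures $P_j(y)$ and $Q_j(L-y)$ act by integration. The bounds on the norms show that both series converge geometrically, including at $s=0$.

\subsection{Consistency checks}

For $d=1$, $\psi=1$ and $s=0$, we have $D=(1-\nu^2)p(p-\kappa)$ with $\kappa=\nu/(1-\nu^2)$. Eq.\ \eqref{scale} gives $2\nu\Phi_\uparrow=\frac{1+\nu}{1-\nu}e^{\kappa\zeta}-1$ and $2\nu\Phi_\downarrow=e^{\kappa\zeta}-1$. For $\mu>0$, the probabilities of exit through $a$ from the states $\pm$ are then
\begin{equation}
\frac{(1\mp\nu)\,e^{-\kappa(x-a)}-(1-\nu)\,e^{-\kappa L}}{1+\nu-(1-\nu)\,e^{-\kappa L}},
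\end{equation}
in agreement with \cite{gueneau}. For exponential tumbles and $s=0$, the $\Phi_j$ are combinations of $1$, $e^{\kappa\zeta}$ and $e^{-\lambda\zeta}$, as in \cite{gy}.

\section{Milne extrapolation length}\label{sec:Milne}

We define the Milne length $\xi_j$ by the condition that the linear asymptote of $\cT_j(y)$ vanishes at $y=-\xi_j$. This is the convention of transport theory. It differs from that of \cite{gy} for a negative drift, where the exponential correction is also continued behind the wall.

\subsection{Negative drift}

The derivation of Eq.\ \eqref{wald} applies to any initial state. An initial run with given $\sigma$ adds $\sigma$ to the mean of $\sum_i\sigma_it_i$. The mean of $\sigma(T)$ still tends to $\ell_\infty$, by bounded convergence after conditioning on the start of the next run. Hence
\begin{equation}
\xi_\circ=\xi_*=\ell_\infty,\qquad \xi_\sigma=\ell_\infty-\sigma,
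\end{equation}
where $\sigma$ is counted positively towards the wall. Eq.\ \eqref{resMilne} is the analogue, with a drift and tumbles, of the expression of Hopf's constant through moments of the $H$-function \cite{chandra}. For $d=1$ and instantaneous tumbles, Eq.\ \eqref{ell1} gives $\ell_\infty=1$. A particle initially running away from the wall then has $\xi=2$, which agrees with \cite{dms} in our units.

\subsection{Positive drift}

For $d\le3$, Eq.\ \eqref{resMean} gives $\xi_\circ=-C'(0)/[\Xi\,C(0)]$. In dimension one, Eq.\ \eqref{means1} yields $\xi_-=0$ and
\begin{equation}
\xi_\circ=\frac{(1-\nu)\Xi-1}{\Xi\,[1-(1-\nu)\kappa]},\qquad \xi_+=\xi_\circ+\frac{1+(1+\nu)\Xi}{\Xi\,[1+(1+\nu)\kappa]} .
\end{equation}
The law of tumbles enters these two lengths only through $\kappa$ and $\Xi$.

\section{Summary and outlook}

We have solved the first-passage problem of a drifted RTP at a planar wall for any law of tumbles and any dimension. The key observation is that tumbles only move the particle downstream. One Wiener--Hopf factor is then fixed by the phase of $1-k$ on the real axis, and it determines the solution for both signs of the drift.

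The slope $1/|\mu|$ of the mean time for a negative drift, found in \cite{gy}, holds in every dimension and for every law of tumbles. For a positive drift, the pure exponential and affine laws of \cite{gy} hold for every law of tumbles in dimension one. In dimensions two and three, they describe the particle outside a boundary layer. The decay rate at long times does not depend on the sign of the drift.

Two questions remain open. On a segment with $d\ge2$ we have a convergent series but no closed form. We have also determined the exponential rate of the tail but not its prefactor.

\appendix

\section{The density $M$ on the negative axis}\label{appM}

Let $r(w)=M(-w)$ for $w>0$. We first show that $r$ is completely monotone, that is, the Laplace transform of a positive measure $\bar\rho$. The derivation of Eqs (\ref{WH},\ref{Hminus}) did not use the particular form of $W$. It holds for any law on $[-1,1]$ without an atom at $-\nu$, as long as $k(z_0)<1$.

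Suppose that $W$ has finite support. The transform of $M$ on ${\rm Re}\,z=z_0$ is $H(-z)G(z)$. This is a rational function with real poles, and it vanishes at infinity. The function $r$ is the sum of the contributions of the poles to the right of $z_0$. Near the half-line $]z_0,\infty[$, Eq.\ \eqref{WH} reads
\begin{equation}
H(-z)G(z)=\frac{H(-z)-1+\hat\chi_+(z)}{\psi(s+\nu z)},
\end{equation}
where $\hat\chi_+$ is analytic and $\psi$ is analytic and nonzero. The poles are thus simple, with principal parts $\rho(\{u\})/[\psi(s+\nu u)(u-z)]$. Their coefficients are positive, so $r$ is completely monotone.

In general, choose finitely supported laws $W_n$ without an atom at $-\nu$ that converge weakly to $W$. For fixed $w\ne0$, the integrand of Eq.\ \eqref{R}, extended by zero to $cw\le0$, is bounded and continuous in $\sigma$. So is the integrand of $G(z_0)$. By Scheff\'e's lemma, $e^{-z_0w}R_n(w)$ converges to $e^{-z_0w}R(w)$ in $L^1$.

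After multiplication by $e^{z_0l}$, the contribution to $U_-$ of the paths with $i$ steps then converges in total variation. Its mass is at most $k_n(z_0)^i$, and $k_n(z_0)\to k(z_0)<1$, so the sum over $i$ converges too. Hence $r_n\to r$ in $L^1$. The completely monotone functions $\int_y^\infty r_n$ converge pointwise to $\int_y^\infty r$. Pointwise limits preserve complete monotonicity \cite[Ch.\ 1]{ssv}, so $r(w)=\int\bar\rho(du)e^{-uw}$ almost everywhere.

It remains to identify $\bar\rho$. Eq.\ \eqref{WH} says that the mirror image of $U_-$ and the measure $M*\Theta$ differ by $\delta_0-\chi_+$, which is carried by $[0,\infty[$. On the negative axis, this gives
\begin{equation}
\int\rho(du)\,e^{-uw}=\int\Theta(dw')\,r(w+w')=\int\bar\rho(du)\,\psi(s+\nu u)\,e^{-uw}.
\end{equation}
By uniqueness of Laplace transforms, $\bar\rho(du)=\rho(du)/\psi(s+\nu u)$. This proves Eq.\ \eqref{M}.

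\section{Divergence of the transform for $s<-\theta$}\label{appTail}

For real $z$, regard $k(z)=\langle e^{-q(\tau+t_1)-z\sigma_1t_1}\rangle$, with $q=s+\nu z$, as a number in $]0,\infty]$. Suppose that $s<0$ and $k(z)<1$. Jensen's inequality in $\sigma_1$ gives $k(z)\ge\langle e^{-q(\tau+t_1)}\rangle$, so $q>0$ and $z>0$. Finiteness forces $z\le1+q$. Every pair $(q',z)$ with $q'>q$ is then admissible in Eq.\ \eqref{theta}, and $s\ge-\theta$. As $k$ is strictly decreasing in $s$ where finite, we conclude that $k(z)>1$ for all real $z$ when $s<-\theta$.

Fix such an $s$, and keep only the cycles of duration at most $\Lambda$. This defines $K_\Lambda$ and $k_\Lambda$, with $k_\Lambda\uparrow k$. For large $\Lambda$, steps of both signs have positive weight, so the sets $\{z:k_\Lambda(z)\le1\}$ are compact. They decrease to the empty set, hence one of them is empty. For this $\Lambda$, the minimum $k_*=k_\Lambda(z_*)$ exceeds $1$.

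The probability law $e^{-z_*w}K_\Lambda(dw)/k_*$ is centered, bounded and non-lattice. For such a law, the sum of $n$ steps falls in a fixed interval with a probability asymptotic to a positive constant times $n^{-1/2}$ \cite{shepp}. Therefore $K_\Lambda^{*n}([0,1])\ge{\rm const}\times k_*^n/\sqrt n$ for large $n$.

A sequence of steps with a nonnegative sum has a cyclic shift whose partial sums are all nonnegative: it suffices to start at the minimum. The paths with $n$ steps that stay in $[0,\infty[$ and end in $[0,1]$ thus have weight at least $K_\Lambda^{*n}([0,1])/n$, which diverges with $n$. If $\mu>0$, these paths have not reached the wall, and the next cycle crosses it with a probability bounded below. As $s<0$, the extra time only increases the weight, so $F_\circ(y,s)=\infty$. If $\mu<0$, the same argument with $[-1,0]$ gives $F_*(y,s)=\infty$.

\section{The remainder in the mean time for a positive drift}\label{appMean}

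Assume $\kappa<\beta$ at $s=0$. Then $k'(\kappa)>0$ by convexity, and $\kappa(s)$ is analytic near $0$ by the implicit function theorem. Taking the residue at $\kappa$ in Eq.\ \eqref{WH} gives
\begin{equation}
C(s)=\frac{(1+s)\,[1-\hat\chi_+(\kappa)]\,[1-\hat\chi_-(0)]}{\kappa\,k'(\kappa)} .
\end{equation}
The functions $\hat\chi_\pm$ are joint Laplace transforms in time and space. Since $\theta>0$ and $z_0<\kappa$, they converge in a neighborhood of the points where they are evaluated. Hence $C$ is analytic and positive near $s=0$.

Let $f_y(s)=\ln F_\circ(y,s)$ and $g_y(s)=\ln C(s)-\kappa(s)y$. By Eq.\ \eqref{atom}, there is $\delta>0$ such that $f_y-g_y=O(e^{-4\delta y})$ uniformly near $s=0$. Moreover $g_y''=O(y)$. As the logarithm of a Laplace transform, $f_y$ is convex, so for small $h>0$,
\begin{equation}
\frac{f_y(0)-f_y(-h)}{h}\le f_y'(0)\le\frac{f_y(h)-f_y(0)}{h}.
\end{equation}
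Both bounds equal $g_y'(0)+O(yh)+O(e^{-4\delta y}/h)$. The choice $h=e^{-2\delta y}$ gives $f_y'(0)=g_y'(0)+O(e^{-\delta y})$, which is Eq.\ \eqref{resMean}.

\end{document}
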